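\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\salg}{\mathrm{(salg)}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\e}{\mathrm{e}}

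\begin{document}

\centerline{\Large\bf CHEVALLEY SUPERGROUPS}
\medskip
\centerline{\Large\bf BY LINEARIZATION}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} We give a short proof of the theorem of Fioresi and Gavarini that the Chevalley supergroup of a classical Lie superalgebra is an affine algebraic supergroup. As a superscheme it is the product of a split reductive group and a purely odd affine space. All basic and strange types in their theorem are covered.

An odd parameter has square zero, so multiplying an ordered product of odd generators by one more generator changes it only to first order. Restoring the order is thus a linear problem, which Nakayama's lemma solves in one step. No table of commutators, reordering algorithm or super PBW theorem is needed. We also determine exactly when Zariski sheafification suffices.\par}

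\tableofcontents

\section{Introduction}

Chevalley \cite{ch} showed in 1955 how to obtain groups over every field from one integral basis of a complex simple Lie algebra. In modern terms, one takes a lattice $M$ in a faithful module, and the subgroup of $\GL(M)$ generated by a torus and the exponentials of the root vectors. After sheafification this is a split reductive group scheme over $\Z$.

Fioresi and Gavarini \cite{fg} extended the construction to a classical Lie superalgebra $\fg$. Let $X_1,\dots,X_N$ be the odd vectors of a Chevalley basis. For a commutative superalgebra $A$, their group $G(A)$ is generated by an ordinary Chevalley-type group $G_0(A)$ and the operators $1+\vartheta X_i$, with $\vartheta\in A$ odd. Their main theorem \cite[\S5.3]{fg} says that every element of $G(A)$ has a unique expression
\[
 (1+\xi_1X_1)\cdots(1+\xi_NX_N)\,g\,,\qquad \xi_i\in A_1,\quad g\in G_0(A),
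\]
and that the sheafification of $G$ is an affine algebraic supergroup. We prove these statements as Theorems \ref{factorization} and \ref{representability}.

\medskip

The proof in \cite{fg} computes the commutators of the generators and then sorts an arbitrary word. Each exchange creates new factors, and a nilpotent filtration is used to stop the process. Gavarini \cite{ga} extended this method to Harish-Chandra pairs. Masuoka and Shibata gave a Hopf-algebraic construction in \cite{ms1}, and in \cite{ms2} a simpler version of Gavarini's, carried out in $A\otimes U(\fg)$. Both rely on a PBW theorem for Lie superalgebras over rings.

We sort nothing. Write $E(\xi)$ for the ordered product of the $1+\xi_iX_i$, and solve
\[
 (1+\vartheta Y)\,E(\xi)\;=\;E(\xi+\vartheta a)\,(1+\vartheta Z)
\]
for $a$ and $Z$, where $Z$ is a combination of even elements of $\fg$. Since $\vartheta^2=0$, this equation is \emph{linear} in $(a,Z)$. Modulo the nilpotent ideal $(\xi_1,\dots,\xi_N)$ it just splits $Y$ along $\fg_1\oplus\fg_0$, so it has a solution. This gives the existence of the factorization, and uniqueness is a second use of Nakayama's lemma. Apart from this, the proof needs one lemma on lattices and the classical theory of reductive group schemes. We take definitions from \cite{fg}, but no results.

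The linearization is the new step. Its formula is an odd analogue of the one used by Wei and Norman \cite{wn} to differentiate a product of exponentials. The statement of Proposition \ref{key} is essentially the linear case of \cite{ga}. Our uniqueness proof condenses the arguments modulo powers of an ideal in \cite{fg} and \cite{ga}, and the lemma on lattices follows Steinberg \cite[\S2]{st}.

\medskip

One point of the statement needs care. In \cite{fg} the torus is generated by the lattice $\fh_\Z$ of the Chevalley basis, and sheaves are taken in the Zariski topology. With both conventions at once, representability can fail, for the same reason that $\mathrm{SL}_2(F)\to\mathrm{PGL}_2(F)$ need not be onto. We prove it in all cases after either of two changes: use the fppf topology, or use the full torus. We also prove the literal statement whenever it is true (Proposition \ref{zariski}). The factorization of $G(A)$ needs no change.

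\medskip

The paper is arranged as follows. Section \ref{prelim} fixes the conventions, and Section \ref{odd} contains the linearization. Section \ref{chev} applies it to Chevalley supergroups, and then derives independence of the lattice and Lie's Third Theorem. Section \ref{apq} supplies a matrix check for the types $A(1,1)$, $P(n)$ and $Q(n)$. The appendix compares the two topologies.

\section{Preliminaries}\label{prelim}

{\it Here we fix our conventions, and extract from the definition of a Chevalley basis the few properties that will be used.}

\subsection{Superalgebras and supergroups}

Let $\bk$ be a non-zero commutative ring, and $\salg$ the category of commutative $\bk$-superalgebras $A=A_0\oplus A_1$. Commutativity includes $\vartheta^2=0$ for $\vartheta\in A_1$. Hence an ideal $I$ generated by $r$ odd elements satisfies $I^{r+1}=0$.

An \emph{affine algebraic supergroup} is a group-valued functor on $\salg$ represented by a finitely generated superalgebra. The functor $\mathbb{A}^{0|N}:A\mapsto A_1^N$ of $N$-tuples of odd elements is represented by an exterior algebra. If $M=M_0\oplus M_1$ is a free $\Z$-module of finite rank, then $\GL(M)(A)$ is the group of even units of $A\otimes\End(M)$, the tensor product being formed with the sign rule. We call the elements of $A_0\otimes\End(M)_0$ \emph{block diagonal}.

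An fppf (resp.\ Zariski) \emph{covering} of $A$ is a finite family $A\to A\otimes_{A_0}R_j$, where the $A_0\to R_j$ form an fppf (resp.\ Zariski) covering of $A_0$. Representable functors are sheaves, by faithfully flat descent.

\subsection{Chevalley bases}\label{bases}

Let $\KK$ be an algebraically closed field of characteristic zero, and $\fg$ a classical Lie superalgebra over $\KK$. Thus $\fg$ is simple and $\fg_1$ is a semisimple $\fg_0$-module; see \cite{ka} for the list. As in \cite{fg}, we take $a\in\Z$ in type $D(2,1;a)$. Let $\fh$ be a Cartan subalgebra of $\fg_0$, and $\Delta_0$ the root system of $\fg_0$.

Fix a Chevalley basis \cite[\S\S3.2, 6.1]{fg}; for the basic types these bases go back to Iohara and Koga \cite{ik}. It consists of a basis $H_1,\dots,H_\ell$ of $\fh$, even root vectors $X_\alpha$ ($\alpha\in\Delta_0$), and odd weight vectors $X_1,\dots,X_N$, which we number in any order. Write $\fg^\Z$ for its $\Z$-span and $\fh_\Z$ for that of the $H_i$. We use only the following parts of the prescribed multiplication table.

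\begin{itemize}
\item[(C1)] $\fg^\Z$ is closed under the bracket and contains every $\frac12[X_i,X_i]$.

\item[(C2)] The $X_\alpha$ are the root vectors of a Chevalley basis of $[\fg_0,\fg_0]$, and the coroots $H_\alpha=[X_\alpha,X_{-\alpha}]$ lie in $\fh_\Z$.

\item[(C3)] In the basic types other than $A(1,1)$, each odd root $\gamma$ carries just one basis vector $X_\gamma$. If $\gamma$ is not isotropic, then $\frac12[X_\gamma,X_\gamma]=\pm2X_{2\gamma}$. If $\gamma$ is isotropic, then $[X_\gamma,X_{-\gamma}]=\pm H_\gamma$, and $\beta(H_\gamma)=\pm1$ for some root $\beta$.

\item[(C4)] In types $A(1,1)$, $P(n)$ and $Q(n)$ the basis is the standard one built from matrix units. In particular, $\fg_1^\Z$ consists of the odd matrices in $\fg$ with integer entries.
\end{itemize}

The last clause of (C3) is the normalization of isotropic coroots. Up to sign and the Weyl group, $H_\gamma$ is the Cartan generator at the odd node of Kac's distinguished Cartan matrix, and the row of that node contains an entry $\pm1$. For $G(3)$, see the erratum to \cite{ik}.

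Put $d=2$ in type $Q(n)$ and $d=1$ otherwise. \emph{We assume that $\bk$ and the objects of $\salg$ have no $d$-torsion.} This is no condition outside type $Q(n)$. It is weaker than the standing assumption of \cite[\S2.2]{fg}, which excludes $2$- and $3$-torsion in all $\bk$-modules.

\section{Products of odd one-parameter subgroups}\label{odd}

{\it This section is the heart of the proof. It concerns an arbitrary Lie superalgebra of integer matrices, and makes no use of roots.}

\medskip

Let $M=M_0\oplus M_1$ be a free $\Z$-module of finite rank, and $\fa\subseteq\End(M)$ a Lie subsuperalgebra over $\Z$. Let $X_1,\dots,X_N$ be a basis of $\fa_1$, and assume that $X_i^2\in\fa_0$ for all $i$. Fix a commutative superalgebra $A$. Let $L$ be the $A$-span of $\fa$ in $\cE=A\otimes\End(M)$. It is closed under the superbracket, and its odd part is $L_1=A_0\fa_1+A_1\fa_0$. Set
\[
 x_i(\eta)=1+\eta X_i\quad(\eta\in A_1),\qquad
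 E(\xi)=x_1(\xi_1)\cdots x_N(\xi_N)\quad(\xi\in A_1^N).
\]
For $\eta,\zeta\in A_1$ and $Y\in\cE$, the relations $\eta^2=0$ and $X_i\eta=-\eta X_i$ give $x_i(\eta)^{-1}=x_i(-\eta)$ and
\begin{align}
 x_i(\eta)\,Y\,x_i(\eta)^{-1}&=Y+\eta\,[X_i,Y],\label{conj}\\
 x_i(\eta+\zeta)&=\bigl(1+\zeta\,(X_i+\eta X_i^2)\bigr)\,x_i(\eta).\label{shift}
\end{align}

\begin{lemma}\label{linear}
Let $\xi\in A_1^N$, $\vartheta\in A_1$ and $Y\in L_1$. There are $a\in A_0^N$ and $Z\in A_1\fa_0$ such that
\[
 (1+\vartheta Y)\,E(\xi)=E(\xi+\vartheta a)\,(1+\vartheta Z).
\]
\end{lemma}

\begin{proof}
Put $p=E(\xi)$, $p_i=x_1(\xi_1)\cdots x_{i-1}(\xi_{i-1})$ and $Y_i=p_i(X_i+\xi_iX_i^2)p_i^{-1}$. Apply \eqref{shift} to each factor of $E(\xi+\vartheta a)$. As $\vartheta^2=0$, we get for all $a$ and $Z$
\begin{equation}\label{firstorder}
 E(\xi+\vartheta a)\,(1+\vartheta Z)
 =\Bigl(1+\vartheta\bigl(\textstyle\sum_i a_iY_i+pZp^{-1}\bigr)\Bigr)\,E(\xi).
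\end{equation}
Let $I=(\xi_1,\dots,\xi_N)$. By \eqref{conj}, conjugation by $p_i$ or $p$ preserves $L$ and is the identity modulo $IL$. In particular $Y_i\equiv X_i \bmod IL$. So the $A$-span $S\subseteq L$ of the $Y_i$ and of $p\,\fa_0\,p^{-1}$ satisfies $L=S+IL$. Iterating, $L=S+I^{N+1}L=S$. Taking odd parts, $Y=\sum_ia_iY_i+pZp^{-1}$ with $a_i\in A_0$ and $Z\in A_1\fa_0$. Now use \eqref{firstorder}.
\end{proof}

For uniqueness we need one more hypothesis:
\begin{itemize}
\item[$(*)$] for some $d\geq1$ such that $A$ has no $d$-torsion, there are linear forms $\lambda_i:\End(M)\to\Z$ that vanish on $\End(M)_0$ and satisfy $\lambda_i(X_j)=d\,\delta_{ij}$.
\end{itemize}

\begin{lemma}\label{unique}
Assume $(*)$, and let $\xi,\eta\in A_1^N$. If $E(\eta)^{-1}E(\xi)$ is block diagonal, then $\xi=\eta$.
\end{lemma}

\begin{proof}
Since $A$ embeds in $A[1/d]$, we may assume that $d$ is invertible. Let $I$ be the ideal generated by all $\xi_i$ and $\eta_i$, and $J$ the ideal generated by the differences $\xi_i-\eta_i$. Expand $E(\xi)-E(\eta)$ by changing one factor at a time. All the factors are $\equiv1 \bmod I\cE$, so
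\[
 E(\eta)^{-1}E(\xi)\equiv 1+\textstyle\sum_i(\xi_i-\eta_i)X_i \pmod{IJ\cE}.
\]
Applying $\lambda_i$ gives $\xi_i-\eta_i\in IJ$. Hence $J=IJ=\dots=I^{2N+1}J=0$.
\end{proof}

\begin{proposition}\label{key}
Assume $(*)$. Let $\Gamma\subseteq\GL(M)(A)$ be a group of block diagonal elements such that
\begin{itemize}
\item[(i)] conjugation by $\Gamma$ preserves $A_0\fa_1$;
\item[(ii)] $1+\epsilon W\in\Gamma$ whenever $W\in\fa_0$, $\epsilon\in A_0$ and $\epsilon^2=0$.
\end{itemize}
Then $(\xi,g)\mapsto E(\xi)\,g$ is a bijection from $A_1^N\times\Gamma$ onto the group generated by $\Gamma$ and all $x_i(\eta)$.
\end{proposition}

\begin{proof}
The map is injective by Lemma \ref{unique}. Let $P$ be its image. If $\vartheta\in A_1$ and $Z=\sum_j\zeta_jW_j$ with $\zeta_j\in A_1$, $W_j\in\fa_0$, then $1+\vartheta Z=\prod_j(1+\vartheta\zeta_jW_j)$ lies in $\Gamma$ by (ii). So by Lemma \ref{linear}, $P$ is stable under left multiplication by $1+\vartheta Y$ for every $Y\in L_1$. By (i) and
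\[
 g\,E(\xi)=\Bigl(\textstyle\prod_i\bigl(1+\xi_i\,gX_ig^{-1}\bigr)\Bigr)\,g\,,
\]
it is then stable under left multiplication by every $g\in\Gamma$. Thus $P$ contains $1$ and is stable under all the generators and their inverses, so it is the whole group.
\end{proof}

\section{Chevalley supergroups}\label{chev}

{\it We check the hypotheses of Proposition \ref{key} for $\fa=\fg^\Z$. This gives the factorization, from which representability and the remaining properties follow.}

\subsection{Admissible lattices}

Let $V$ be a faithful finite-dimensional $\fg$-module. Assume that it is \emph{rational}: $\fh_\Z$ acts diagonally with integer eigenvalues. Let $M$ be an \emph{admissible lattice}, that is, the $\Z$-span of a homogeneous basis of $V$, stable under all the operators $X_\alpha^n/n!$, $\binom{H_i}{n}$ and $X_i$. The Chevalley basis, $V$ and $M$ are the data from which a Chevalley supergroup is defined. We regard $\fg$ as a subspace of $\End_\KK(V)$, so that $\fg^\Z\subseteq\End(M)$.

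The lattice $M$ is the sum of its weight components. Indeed, for large $n$ the projection onto the weight space $V_\mu$ is
\[
 \prod_{i=1}^\ell\binom{n+H_i-\mu(H_i)}{n}\binom{n-H_i+\mu(H_i)}{n},
\]
and an integer-valued polynomial in $H_i$ is an integer combination of the $\binom{H_i}{m}$.

Let $\Lambda\subset\fh^*$ be the group generated by the weights of $V$. By faithfulness it spans $\fh^*$ and contains every root. Its dual lattice $\fh_V\subset\fh$ contains $\fh_\Z$ with finite index. Finally let
\[
 \fg_V=\fg\cap\End(M).
\]
This group is the sum of its homogeneous weight components. It is closed under brackets, squares of odd elements, and the operators $(\ad X_\alpha)^n/n!$. The last assertion holds because $\exp(t\,\ad X_\alpha)$ is conjugation by $\exp(tX_\alpha)$.

\begin{lemma}\label{lattice}
\ 
\begin{itemize}
\item[(a)] $(\fg_V)_0=\fh_V\oplus\bigoplus_{\alpha\in\Delta_0}\Z X_\alpha$.
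\item[(b)] $d\,(\fg_V)_1\subseteq\fg_1^\Z\subseteq(\fg_V)_1$.
\item[(c)] $\fg_1^\Z$ is stable under every $(\ad X_\alpha)^n/n!$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $\fg_V\cap\fh=\fh_V$. If $X$ is a basis vector, then $\fg_V\cap\KK X$ is generated by $X/m$ for some integer $m\geq1$.

(a) If $X_\alpha/m\in\fg_V$, then $\fg_V$ contains $\frac12(\ad X_{-\alpha})^2(X_\alpha/m)=-X_{-\alpha}/m$, and hence $H_\alpha/m^2$. Evaluating $\alpha\in\Lambda$ gives $2/m^2\in\Z$, so $m=1$.

(b) The types in (C4) are treated in Section \ref{apq}. In the other types, suppose that $X_\gamma/m\in\fg_V$, and use (C3). If $\gamma$ is not isotropic, then $(X_\gamma/m)^2=\pm2X_{2\gamma}/m^2$ lies in $\fg_V$, so $m=1$ by (a). If $\gamma$ is isotropic, then $[X_\gamma/m,X_{-\gamma}]=\pm H_\gamma/m$ lies in $\fh_V$. Evaluating the root $\beta$ of (C3) gives $m=1$.

(c) If $d=1$, then $\fg_1^\Z=(\fg_V)_1$ by (b), and this is stable. For type $Q(n)$, see Section \ref{apq}.
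\end{proof}

\subsection{Construction of Chevalley supergroups}

For $\alpha\in\Delta_0$ and $t\in A_0$, let $x_\alpha(t)=\exp(tX_\alpha)$. For $H\in\fh_V$ and $u\in A_0^\times$, let $h_H(u)$ act on the weight component $M_\mu$ as $u^{\mu(H)}$. These are block diagonal elements of $\GL(M)(A)$.

\begin{definition}
Fix a lattice $\ft$ with $\fh_\Z\subseteq\ft\subseteq\fh_V$. Let $G_0(A)$ be the group generated by all $x_\alpha(t)$ and all $h_H(u)$ with $H\in\ft$. Let $G(A)$ be the group generated by $G_0(A)$ and all $x_i(\vartheta)=1+\vartheta X_i$ with $\vartheta\in A_1$. The \emph{Chevalley supergroup} $\bG=\bG_V$ is the fppf sheafification of $G$.
\end{definition}

For $\ft=\fh_\Z$ these are the functors $G_0$ and $G$ of \cite[\S5.2]{fg}. The further generators $\exp(tX_\gamma^2)=x_{2\gamma}(\pm2t)$ listed there already lie in $G_0(A)$.

Let $\cG$ be the split reductive group scheme over $\Z$ with character lattice $\Lambda$, roots $\Delta_0$ and coroots $H_\alpha$. Its maximal torus $T$ has points $T(R)=\fh_V\otimes R^\times$. By (C2) we may parametrize its root subgroups so that their tangent vectors are the $X_\alpha$. We use these classical facts \cite[II.1]{ja}.

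\begin{itemize}
\item[(R1)] $\Lie(\cG)=\fh_V\oplus\bigoplus_\alpha\Z X_\alpha$. Consider a finite-dimensional $\fg_0$-module that is a sum of weight spaces with weights in $\Lambda$. A lattice in it which is the sum of its weight components, and is stable under all $X_\alpha^n/n!$, is a $\cG$-module. The root subgroups act by $\exp(tX_\alpha)$, and $T$ acts through the weights. (See II.1.11--1.12 and II.1.19--1.20.)

\item[(R2)] $\cG$ is covered by the open sets $\dot w\,U^-TU^+$. Here $U^\pm$ are products of root subgroups, and the Weyl group representatives $\dot w$ are products of elements $x_\alpha(\pm1)$. (See II.1.9.)

\item[(R3)] The centre of $\cG$ lies in $T$. A sublattice $\Lambda'\subseteq\Lambda$ of finite index containing $\Delta_0$ gives a central isogeny $\cG\to\cG'$, compatible with the root subgroups. Its kernel is the subgroup of $T$ annihilated by $\Lambda'$, and $T$ is the preimage of the maximal torus of $\cG'$.
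\end{itemize}

\begin{lemma}\label{even}
The action of $\cG$ on $M$ given by {\rm(R1)} is a monomorphism $\cG\to\GL(M_0)\times\GL(M_1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lattice}(a), $\Lie(\cG)=\fg_0\cap\End(M)$. This is a direct summand of $\End(M)$, so the differential is injective over every field. Each geometric fibre of the kernel is therefore \'etale. Being normal in a connected group, it is central, and so lies in $T$. But $T$ acts faithfully, since the weights generate $\Lambda$. Hence all fibres of the kernel are trivial, and a group scheme of finite type with trivial fibres is trivial \cite[17.2.6]{ega}.
\end{proof}

We may thus regard $G_0(A)$ as a subgroup of $\cG(A_0)$.

\subsection{Chevalley supergroups as algebraic supergroups}

Let $G_1^<(A)=\{E(\xi)\mid\xi\in A_1^N\}$. Given a division of the odd basis vectors into positive and negative ones, define $G_1^{\pm,<}(A)$ likewise from the ordered products of the factors of each sign. The next two theorems form the main result.

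\begin{theorem}\label{factorization}
For every $A\in\salg$ and every order on the odd basis vectors, $E:A_1^N\to G_1^<(A)$ is bijective, and multiplication gives bijections
\[
 G_1^<(A)\times G_0(A)\longrightarrow G(A),\qquad
 G_0(A)\times G_1^<(A)\longrightarrow G(A),
\]
natural in $A$. In particular, multiplication is a bijection
\[
 G_0(A)\times G_1^{-,<}(A)\times G_1^{+,<}(A)\longrightarrow G(A).
\]
The two odd factors may be interchanged, and $G_0(A)$ may be moved to the right end.
\end{theorem}

\begin{proof}
We apply Proposition \ref{key} to $\fa=\fg^\Z$ and $\Gamma=G_0(A)$. The assumptions on $\fa$ are (C1).

The group $(\fg_V)_1=\fg_1\cap\End(M)_1$ is a direct summand of $\End(M)_1$. By Lemma \ref{lattice}(b), $d$ times each coordinate function for the basis $X_1,\dots,X_N$ is integral on it. Extending these forms gives $(*)$.

Condition (i) holds for $x_\alpha(t)$ by Lemma \ref{lattice}(c), and for $h_H(u)$ because the $X_i$ are weight vectors. Condition (ii) need only be checked on a basis of $\fg_0^\Z$. There it follows from $1+\epsilon X_\alpha=x_\alpha(\epsilon)$ and $1+\epsilon H_i=h_{H_i}(1+\epsilon)$.

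This proves the assertion on $E$ and the first bijection. For the second, apply the first to the opposite order and take inverses. For the rest, list the negative vectors before or after the positive ones.
\end{proof}

\begin{theorem}\label{representability}
Every Chevalley supergroup $\bG$ is an affine algebraic supergroup. More precisely, $(\xi,g)\mapsto E(\xi)g$ is a bijection $A_1^N\times\cG(A_0)\to\bG(A)$, so that as superalgebras
\[
 \cO(\bG)\cong\bk\otimes\cO(\cG)\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_N).
\]
In particular $\bG$ does not depend on $\ft$. If $\ft=\fh_V$, then $\bG$ is also the Zariski sheafification of $G$.
\end{theorem}

\begin{proof}
The functor $F:A\mapsto A_1^N\times\cG(A_0)$ is represented by the displayed superalgebra, so it is a sheaf. By Theorem \ref{factorization} and Lemma \ref{even}, $G\cong\mathbb{A}^{0|N}\times G_0$ is a subfunctor of $F$. It remains to see that every point of $\cG(A_0)$ lies locally in $G_0$.

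By (R2), such a point is Zariski locally a product of elements $x_\alpha(t)$ and $h_H(u)$ with $H\in\fh_V$. This finishes the proof if $\ft=\fh_V$. In general, choose $m\geq1$ with $m\fh_V\subseteq\ft$. Then $h_H(u)=h_{mH}(s)$ over the fppf extension $R[s]/(s^m-u)$ of the ring $R$ over which $u$ is defined.
\end{proof}

The representing superalgebra and its tensor powers are flat over $\bk$, so they have no $d$-torsion. Hence Yoneda's lemma makes $\cO(\bG)$ a Hopf superalgebra in type $Q(n)$ too. As $\GL(M)$ is a sheaf, $\bG$ is a subgroup functor of it. The factorizations in Theorem \ref{factorization} pass to $\bG$, with $\cG(A_0)$ in place of $G_0(A)$, since sheafification preserves finite products. All the proofs apply equally to finite direct sums of classical Lie superalgebras, Lemma \ref{lattice} being checked on each summand.

\begin{remark}
A corollary in \cite[\S5.3]{fg} also puts $G_0$ between the two odd factors. This is not possible in general. For $\mathfrak{osp}(1|2)$, a Weyl element $w\in G_0(A)$ conjugates $X_\gamma$ to $\pm X_{-\gamma}$, and then $(1\mp\vartheta X_{-\gamma})\,w\,(1+\vartheta X_\gamma)=w$ for every $\vartheta$.
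\end{remark}

\subsection{Independence of the lattice}

\begin{corollary}
Let $(V,M)$ and $(V',M')$ be as above, with weight lattices $\Lambda\supseteq\Lambda'$. There is a unique morphism $\phi:\bG_V\to\bG_{V'}$ sending the generators $x_i(\vartheta)$, $x_\alpha(t)$, $h_{H_j}(u)$ to their namesakes. Its kernel is central, and it is an isomorphism if and only if $\Lambda=\Lambda'$. In particular, $\bG_V$ does not depend on $M$.

If $\fg_1\neq0$, then $\phi$ is determined by its values on the $x_i(\vartheta)$ alone.
\end{corollary}

\begin{proof}
The module $V\oplus V'$, with lattice $M\oplus M'$, has weight lattice $\Lambda$. Restriction to the summands maps $\bG_{V\oplus V'}$ to $\bG_V$ and to $\bG_{V'}$. In the coordinates of Theorem \ref{representability}, the first map is the identity and the second is $\mathrm{id}\times\pi$, where $\pi:\cG\to\cG'$ is the isogeny in (R3). This defines $\phi$, which is unique because the generators generate $\bG_V$ locally. The kernel of $\pi$ is central in $\bG_V$, since $\Lambda'$ contains all even and odd roots. Also, $\pi$ is an isomorphism exactly when $\Lambda=\Lambda'$.

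Suppose that $\fg_1\neq0$ and that $\psi$ agrees with $\phi$ on the $x_i(\vartheta)$. Let $R$ be purely even and $g\in\cG(R)$. Comparing the images of $g\,x_i(\vartheta)g^{-1}$ over $R[\vartheta]$ shows that $c(g)=\phi(g)^{-1}\psi(g)$ acts trivially on $R\otimes\fg_1^\Z$. By simplicity, $\fg_1$ is a faithful $\fg_0$-module. Lemmas \ref{lattice}(a) and \ref{even} use only the action of $\fg_0$, so they apply to the lattice $\fg_1^\Z$. They show that $c(g)$ lies in the kernel of a central isogeny. Thus $c$ is a homomorphism from $\cG_\bk$ to a finite diagonalizable group. It is trivial, because the character group of $\cG_\bk$ is torsion-free.
\end{proof}

\subsection{Lie's Third Theorem}

\begin{corollary}
We have $\Lie(\bG)=\bk\otimes\bigl((\fg_V)_0\oplus\fg_1^\Z\bigr)$. This equals $\bk\otimes\fg_V$ if $d$ is invertible in $\bk$, and in particular if $\bk$ is a field.
\end{corollary}

\begin{proof}
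Let $\epsilon$ be an even variable with $\epsilon^2=0$. By Theorem \ref{representability}, the kernel of $\bG(A[\epsilon])\to\bG(A)$ is parametrized bijectively by
\[
 E(\epsilon\eta)(1+\epsilon Z)=1+\epsilon\bigl(\textstyle\sum_i\eta_iX_i+Z\bigr),
 \qquad \eta\in A_1^N,\quad Z\in A_0\otimes\Lie(\cG).
\]
The bracket is inherited from $\GL(M)$. Now apply Lemma \ref{lattice}(a) and (b).
\end{proof}

\section{The cases $A(1,1)$, $P(n)$ and $Q(n)$}\label{apq}

{\it These types were postponed only in Lemma \ref{lattice}(b) and (c). We settle them with matrix units $\e_{jk}$.}

\medskip

Let $X=\left(\begin{smallmatrix}0&B\\C&0\end{smallmatrix}\right)\in(\fg_V)_1$ and $X'=\left(\begin{smallmatrix}0&B'\\C'&0\end{smallmatrix}\right)\in\fg_1^\Z$. The bracket $[X,X']$ lies in $(\fg_V)_0$ and has blocks $BC'+B'C$ and $CB'+C'B$. By Lemma \ref{lattice}(a), the off-diagonal entries of these blocks are integers. Passing to the quotient by scalar matrices does not affect those entries.

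\smallskip

$\underline{A(1,1)}$: Given $i,j$, choose $k\neq i$ and take $B'=0$, $C'=\e_{jk}$. The $(i,k)$ entry of the first block is $b_{ij}$. So $B$ is integral, and by symmetry so is $C$.

\smallskip

$\underline{P(n)}$: Here $B$ is symmetric and $C$ is skew, of size $n+1\geq3$. Given $i,j$, choose $k\neq i,j$ and take $B'=0$, $C'=\e_{jk}-\e_{kj}$. The $(i,k)$ entry of the first block is $b_{ij}$. For $B'=\e_{ii}$, $C'=0$ and $j\neq i$, its $(i,j)$ entry is $c_{ij}$. So $B$ and $C$ are integral.

\smallskip

$\underline{Q(n)}$: Here $C=B$ is traceless, of size $n+1\geq3$. For distinct $i,j,k$, take $B'=C'=\e_{jk}$. The $(i,k)$ entry is $b_{ij}$ and the $(j,k)$ entry is $b_{jj}+b_{kk}$. So these numbers are integers, and so is
\[
 2b_{ii}=(b_{ii}+b_{jj})+(b_{ii}+b_{kk})-(b_{jj}+b_{kk}).
\]
Hence $2B$ is integral, which is (b). Part (c) holds because $\exp(t\,\ad X_\alpha)$ conjugates $B$ by an elementary matrix $1\pm t\,\e_{ij}$. This completes the proof of Lemma \ref{lattice}.\qed

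\begin{remark}
The exclusion of $2$-torsion in type $Q$ cannot be dropped. Take $\fg=V=Q(3)$ and $M=\fg^\Z$. Let $K_j$ be the odd basis vector with $B=\e_{jj}-\e_{j+1,j+1}$. Then $\frac12(K_1+2K_2+K_3)$, which has $B=\frac12\mathrm{diag}(1,1,-1,-1)$, preserves $M$. So $(1+\vartheta K_1)(1+\vartheta K_3)=1$ in characteristic $2$, and the factorization is not unique.
\end{remark}

\appendix

\section{Sheafification}

We show that Theorem \ref{representability} includes every case in which the Zariski topology is enough.

\begin{proposition}\label{zariski}
The Zariski sheafification of $G$ is representable if and only if $\ft=\fh_V$.
\end{proposition}

\begin{proof}
One direction is in Theorem \ref{representability}. Conversely, if the Zariski sheafification is representable, then it is an fppf sheaf, and so equals $\bG$. Zariski sheafification does not change the value of $G$ on a field. Hence $G_0(F)=\cG(F)$ for $F=\kappa(u)$, where $\kappa$ is a residue field of $\bk[1/d]$ and $u$ is an indeterminate.

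Let $\widetilde\cG\to\cG$ be the central isogeny from the group with cocharacter lattice $\ft$. The generators of $G_0(F)$ lift to $\widetilde\cG(F)$, so $\widetilde\cG(F)\to\cG(F)$ is onto. By (R3), $\ft\otimes F^\times\to\fh_V\otimes F^\times$ is onto as well. Taking the order of vanishing at $u=0$ gives $\ft=\fh_V$.
\end{proof}

\begin{example}
Let $\fg=V=\mathfrak{sl}(3|1)$. Then $\fh_\Z$ consists of the integer diagonal matrices of supertrace zero. All roots are integral on $\frac12\mathrm{diag}(1,1,1\,|\,3)$, so $\fh_V\neq\fh_\Z$. Here one must use either the fppf topology or the full torus. Both give the same supergroup $\bG$.
\end{example}

\end{document}
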